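\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Finite local complexity without the oracle theorem]
{Measures of finite local complexity and absolutely continuous spectrum:
a proof without the oracle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klassert, Lenz and Stollmann proved that a translation bounded measure with the
simple finite decomposition property is eventually periodic if its half-line
Schr\"odinger operator has some absolutely continuous spectrum. We give a short
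proof from basic Weyl theory and classical complex analysis. One power series
expansion replaces value distribution theory, reflectionless potentials and the
oracle theorem.
\end{abstract}
\maketitle

\section*{Introduction}

The potential of a one-dimensional quasicrystal is assembled from finitely many
building blocks in an aperiodic way, and one expects this to rule out absolutely
continuous spectrum. For discrete operators, Kotani \cite{Kot} confirmed this in
the ergodic case and Remling \cite{RemJ} for individual potentials. For
$-\Delta+\mu$ with a measure $\mu$, the corresponding statement is the main
theorem of Klassert, Lenz and Stollmann \cite[Theorem 4.1]{KLS}; see
\cite{DFG,LSS} for applications. We reprove it, with the same hypotheses and
conclusion, as Theorem~\ref{main}.

The proof in \cite{KLS} applies Remling's oracle theorem \cite{RemS}, which stands
at the end of a long argument. One begins with the theorem of Breimesser and
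Pearson \cite{BP} on the asymptotic value distribution of Weyl functions, proved
by estimates on harmonic measure and hyperbolic distance. One deduces that limit
points of the translates of $\mu$ are reflectionless. Compactness of a space of
reflectionless measures and Borg--Marchenko uniqueness then produce the oracle.
The later treatments known to us, such as \cite{BRZ,BLY,CF}, keep to this route.

Of these steps we retain only Borg--Marchenko uniqueness, and we prove the version
we need. The others are replaced by the following observation. After a Cayley
transform, the logarithmic derivative of a solution is a bounded holomorphic
function of the energy and of its initial value $\zeta$. Compare this function at
two points preceded by the same long stretch of potential. The Taylor coefficients
in $\zeta$ of the difference are small at nonreal energies, hence weakly small on
the real line. Weak smallness survives multiplication by a fixed bounded function,
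so we may substitute for $\zeta$ a function of the energy. The choice given by the
conjugate Weyl solution shows that the Weyl functions at the two points are close.

We have not seen this expansion used before, but the ideas around it have known
sources. Playing the conjugate Weyl solution at real energies against the loss of
the initial condition at nonreal energies is the idea of \cite{BP}. The unit disk
is used in this context in \cite{BRZ,BLY}, and weak convergence of boundary values
is the tool behind the semicontinuity theorem in \cite{RemG}. Our combinatorial
step is an argument of Boas, as presented by Breuer and Simon
\cite[Section 5]{BS}, who point out its relevance to spectral theory. Our
uniqueness step adapts Bennewitz's proof \cite{Ben} of the local Borg--Marchenko
theorem.

Section~\ref{Sec1} lists the standard facts we use. In Section~\ref{Sec2} we show
that an aperiodic measure of the kind considered has pairs of points with long
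common pasts and different futures. Section~\ref{Sec3} contains the expansion and
Section~\ref{Sec4} the uniqueness step. The theorem follows in Section~\ref{Sec5}.

\section{Measure perturbations and Weyl functions}\label{Sec1}

Throughout, $\mu$ is a signed Radon measure on $\RR$ which is \emph{translation
bounded}: $|\mu|([x,x+1])\le C$ for all $x$. Its translates are
$S_x\mu:=\mu(x+\cdot)$. Let $H$ be $-\Delta+\mu$ on $[0,\infty)$ with a Dirichlet
condition at $0$. Another boundary condition changes the resolvent by an operator
of rank one and so gives the same $\sigma_{ac}(H)$. We write $\CC^+$ for the open
upper half plane and $\DD$ for the open unit disk.

We recall the basic theory from \cite{BR,ET} and \cite[Section 3]{RemS}. A
\emph{solution} at energy $z\in\CC$ is a locally absolutely continuous $u$ whose
derivative has a (left continuous) version with
\begin{equation}\label{ode}
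u'(y)-u'(x)=\int_{[x,y)}u\,d\mu-z\int_x^y u\,dt\qquad(x<y).
\end{equation}
Initial value problems are uniquely solvable, and for fixed initial data $u(x)$
and $u'(x)$ are entire in $z$. The Wronskian $W(u,v)=uv'-u'v$ of two solutions is
constant. The quantity
\[
J_u:=\im(u'\bar u)=\tfrac14\left(|u'+iu|^2-|u'-iu|^2\right)
\]
satisfies Green's identity
\begin{equation}\label{green}
J_u(y)=J_u(x)-\im z\int_x^y|u|^2\,dt .
\end{equation}

For $z\in\CC^+$ there is a unique solution $\psi(\cdot,z)$ with $\psi(0,z)=1$ that
is square integrable at $+\infty$, and $J_\psi>0$ everywhere. The \emph{Weyl
functions} and their Cayley transforms,
\[
m_x(z):=\frac{\psi'(x,z)}{\psi(x,z)}\in\CC^+,\qquad
p_x(z):=\frac{m_x(z)-i}{m_x(z)+i}\in\DD\qquad(x\ge0),
\]
are holomorphic on $\CC^+$. The limit $m_0(E+i0)$ exists and is finite for almost
every $E\in\RR$, and $\pi^{-1}\im m_0(E+i0)\,dE$ is the absolutely continuous part
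of the spectral measure of $H$. So if $\sigma_{ac}(H)\neq\emptyset$, there are
$r<1$ and a set $A\subset\RR$ of positive Lebesgue measure such that
\begin{equation}\label{ac}
p_0(E):=p_0(E+i0)\ \text{ exists and }\ |p_0(E)|\le r\qquad(E\in A).
\end{equation}

A bounded holomorphic function on $\CC^+$ has boundary values almost everywhere,
is their Poisson integral, and is zero if they vanish on a set of positive measure
\cite[Chapters I and II]{Gar}. This has a familiar consequence.

\begin{lemma}\label{weak}
Let $f_n$ be uniformly bounded holomorphic functions on $\CC^+$ and let
$A\subset\RR$ have positive measure. Then $f_n\to0$ pointwise on $\CC^+$ if and
only if $\int_Af_nh\,dE\to0$ for every $h\in L^1(A)$.
\end{lemma}

\begin{proof}
Pointwise convergence says that $\int_\RR f_nh\,dE\to0$ for every Poisson kernel
$h$. These kernels span a dense subspace of $L^1(\RR)$, which gives one
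implication. For the other, let $f$ be the locally uniform limit of a subsequence
$f_{n_k}$. The first implication, applied to $f_{n_k}-f$, shows that $f=0$ almost
everywhere on $A$. Hence $f=0$, and Montel's theorem gives $f_n\to0$.
\end{proof}

\section{Finite local complexity and aperiodicity}\label{Sec2}

We first write out the hypothesis of \cite[Section 3]{KLS}. A \emph{piece} of
length $l\in(0,\infty)$ is a pair $(\nu,[0,l])$, where $\nu$ is a finite signed
measure supported in $[0,l]$. Given pieces $P_j=(\nu_j,[0,l_j])$, $j\ge0$, and
$g_0\in\RR$, put $g_{j+1}:=g_j+l_j$. The concatenation $P_j|P_{j+1}|\dots$ is the
measure $\omega_j:=\sum_{k\ge j}S_{g_j-g_k}\nu_k$ on $[0,\infty)$.

\begin{definition}\label{sfdp}
The measure $\mu$ has the \emph{simple finite decomposition property} (s.f.d.p.)
if there are $g_0\in\RR$, $\ell>0$ and a sequence $(P_j)$ from a finite set of
pieces such that
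\begin{itemize}
\item[(1)] $S_{g_0}\mu=\omega_0$ on $[0,\infty)$;
\item[(2)] if $P_j$ and $P_k$ are directly preceded by the same string of pieces
of total length at least $\ell$, and $\omega_j=\omega_k$ on $[0,\ell)$, then
$P_j=P_k$.
\end{itemize}
It is \emph{eventually periodic} if $S_q\mu=\mu$ on some half line $[a,\infty)$
for some $q>0$.
\end{definition}

\begin{lemma}\label{branch}
Suppose $\mu$ has the s.f.d.p.\ and is not eventually periodic. Then there are
measures $\nu\ne\tilde\nu$ on $[0,\ell)$ and points $x_n,y_n\ge n$ such that, for
all $n\in\N$,
\begin{gather}
S_{x_n}\mu=S_{y_n}\mu\quad\text{on }[-n,0),\label{past}\\
S_{x_n}\mu=\nu,\quad S_{y_n}\mu=\tilde\nu\quad\text{on }[0,\ell).\label{future}
\end{gather}
\end{lemma}

\begin{proof}
Given $n$, choose $N$ so that any $N$ pieces have total length greater than
$\max\{n,\ell\}$. Some string of $N$ pieces occurs at two different places to the
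right of $0$. Move both places to the right, one piece at a time, until the next
pieces differ. This must happen, since otherwise $(P_j)$, and with it $\mu$, would
be eventually periodic. We obtain $P_j\neq P_k$ preceded by the same $N$ pieces.
Then $x_n:=g_j$ and $y_n:=g_k$ are at least $n$ and satisfy \eqref{past}.

By (2), $\omega_j$ and $\omega_k$ differ on $[0,\ell)$. On this interval,
$S_{x_n}\mu$ and $S_{y_n}\mu$ arise from them by adding the same atom at $0$,
namely the mass of $P_{j-1}=P_{k-1}$ at its right endpoint. So they differ as
well. The measures $S_{g_j}\mu$, $j\ge1$, have only finitely many restrictions to
$[0,\ell)$. Passing to a subsequence and relabelling, which preserves
\eqref{past}, we get \eqref{future}.
\end{proof}

\section{The past determines the Weyl function}\label{Sec3}

This section and the next do not use the s.f.d.p. For $\im z\ge0$ and
$\zeta\in\DD$, let $\varphi$ be the solution with $\varphi'+i\varphi=\zeta$ and
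$\varphi'-i\varphi=1$ at $0$. Then $J_\varphi(0)<0$, so $J_\varphi<0$ on
$[0,\infty)$ by \eqref{green}. This means that
\[
\Phi_x(z,\zeta):=\frac{\varphi'(x)+i\varphi(x)}{\varphi'(x)-i\varphi(x)}\in\DD
\qquad(x\ge0).
\]
The function $\Phi_x$ is jointly continuous, holomorphic in $\zeta$, and
holomorphic in $z\in\CC^+$.

At nonreal energies, $\Phi_x$ hardly depends on the distant past. This is the
classical Wronskian argument for the limit point case.

\begin{lemma}\label{forget}
Let $x_n,y_n\ge n$ satisfy \eqref{past}, let $z\in\CC^+$ and put $B:=2+C+|z|$.
Then
\[
|\Phi_{x_n}(z,\zeta)-\Phi_{y_n}(z,\zeta)|\le\frac{8B^2}{n\im z}
\qquad(\zeta\in\DD).
\]
\end{lemma}

\begin{proof}
Let $u,v$ be the multiples of $\varphi(x_n+\cdot)$, $\varphi(y_n+\cdot)$ with
$u'-iu=v'-iv=1$ at $0$. They solve the same equation on $[-n,0]$, so their
Wronskian $W$ is constant there, and
\[
\Phi_{x_n}-\Phi_{y_n}=2i\,(u(0)-v(0))=2iW .
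\]
As $J_u(-n)<0$ and $J_u(0)\ge-\frac14$, identity \eqref{green} gives
$\int_{-n}^0|u|^2\le1/(4\im z)$, and likewise for $v$.

Let $I\subset[-n,0]$ be a closed unit interval and $M_u:=\max_I|u|$. The mean of
$u'$ over $I$ has modulus at most $2M_u$, so $|u'|\le BM_u$ on $I$ by \eqref{ode}.
Hence $|u|\ge M_u/2$ on a subinterval of length $1/(2B)$, and
$M_u^2\le8B\int_I|u|^2$. The same holds for $v$, so
\[
|W|\le2BM_uM_v\le8B^2\int_I\left(|u|^2+|v|^2\right).
\]
Summing over $n$ unit intervals gives $n|W|\le4B^2/\im z$.
\end{proof}

The next step is the only one that involves absolutely continuous spectrum.

\begin{prop}\label{key}
Suppose $\sigma_{ac}(H)\ne\emptyset$ and let $x_n,y_n\ge n$ satisfy \eqref{past}
for all $n$. Then $p_{x_n}-p_{y_n}\to0$ pointwise on $\CC^+$.
\end{prop}

\begin{proof}
Take $A$ and $r$ from \eqref{ac}, and let $E\in A$. As $\varepsilon\downarrow0$,
the solution $\psi(\cdot,E+i\varepsilon)$ converges pointwise, with its
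derivative, to the solution $\psi$ at energy $E$ with $\psi(0)=1$ and
$\psi'(0)=m_0(E+i0)\in\CC^+$. Here $J_\psi$ is a positive constant, so the
boundary value $p_x(E)$ exists for all $x\ge0$, and
\[
\overline{p_x(E)}=\frac{\bar\psi'(x)+i\bar\psi(x)}{\bar\psi'(x)-i\bar\psi(x)} .
\]
Since $E$ is real, $\bar\psi$ is a solution too. The case $x=0$ shows that it is a
multiple of the solution $\varphi$ with $\zeta=\overline{p_0(E)}$. Therefore
\begin{equation}\label{conj}
\overline{p_x(E)}=\Phi_x\bigl(E,\overline{p_0(E)}\bigr)\qquad(E\in A,\ x\ge0).
\end{equation}

Now expand
\[
\Phi_{x_n}(z,\zeta)-\Phi_{y_n}(z,\zeta)=\sum_{k\ge0}f_{n,k}(z)\,\zeta^k .
\]
By Cauchy's formula, the $f_{n,k}$ are continuous on $\CC^+\cup\RR$, holomorphic
on $\CC^+$, and satisfy
$|f_{n,k}(z)|\le\sup_{\zeta\in\DD}|\Phi_{x_n}(z,\zeta)-\Phi_{y_n}(z,\zeta)|\le2$.
So Lemma~\ref{forget} shows that $f_{n,k}\to0$ on $\CC^+$ as $n\to\infty$. For
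$h\in L^1(A)$, identity \eqref{conj} gives
\[
\int_A\overline{(p_{x_n}-p_{y_n})}\;h\,dE
=\sum_{k\ge0}\int_Af_{n,k}\;\overline{p_0}^{\,k}h\,dE .
\]
The $k$th term is bounded by $2r^k\|h\|_1$, and it tends to $0$ by
Lemma~\ref{weak} with the test function $\overline{p_0}^{\,k}h$. Hence the sum
tends to $0$. Take complex conjugates and apply the converse direction of
Lemma~\ref{weak} to $p_{x_n}-p_{y_n}$.
\end{proof}

\section{The Weyl function determines the future}\label{Sec4}

We need the following form of local Borg--Marchenko uniqueness. The method of
proof is that of \cite{Ben}.

\begin{lemma}\label{unique}
Let $x_n,y_n\ge0$ and measures $\nu,\tilde\nu$ on $[0,\ell)$ satisfy
\eqref{future} for all $n$. If $p_{x_n}-p_{y_n}\to0$ pointwise on $\CC^+$, then
$\nu=\tilde\nu$.
\end{lemma}

\begin{proof}
Let $c,s$ be the solutions for $\nu$ on $[0,\ell]$ with $c(0)=s'(0)=1$ and
$c'(0)=s(0)=0$, and let $\tilde c,\tilde s$ be those for $\tilde\nu$. Fix
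$t\in(0,\ell]$; solutions without an argument are evaluated at $t$. We claim that
the entire function $F(z):=c\tilde s-\tilde cs$ vanishes.

For $z\in\CC^+$, identity \eqref{green} gives $J_c,J_s<0$, so $c,s\neq0$. The
solution $u=c+m_{x_n}s$ is a multiple of $\psi(x_n+\cdot)$, so $J_u>0$. As
$W(u,s)=1$, we get $|us|^{-1}=|s'/s-u'/u|\ge|\im(s'/s)|$, that is,
\[
\Bigl|\frac cs+m_{x_n}\Bigr|\le\frac1{|s|^2\,|\im(s'/s)|}.
\]
The same holds for $\tilde c,\tilde s,m_{y_n}$. In particular $m_{x_n}(z)$ and
$m_{y_n}(z)$ are bounded in $n$, so
$2i(m_{x_n}-m_{y_n})=(p_{x_n}-p_{y_n})(m_{x_n}+i)(m_{y_n}+i)\to0$. The triangle
inequality now yields
\begin{equation}\label{F}
|F(z)|\le\frac{|\tilde s/s|}{|\im(s'/s)|}
+\frac{|s/\tilde s|}{|\im(\tilde s'/\tilde s)|}\qquad(z\in\CC^+).
\end{equation}

For $z\ne0$ write $z=-\kappa^2$ with $\re\kappa\ge0$. Every solution $w$ for $\nu$
satisfies
\[
w(x)=w(0)\cosh\kappa x+w'(0)\frac{\sinh\kappa x}{\kappa}
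+\int_{[0,x)}\frac{\sinh\kappa(x-y)}{\kappa}\,w(y)\,d\nu(y).
\]
For $w=c$ or $w=\kappa s$, the number $M:=\max_{[0,\ell]}|e^{-\kappa x}w(x)|$ thus
obeys $M\le1+M\|\nu\|/|\kappa|$, so $M\le2$ for large $|z|$. The same applies to
$\tilde\nu$, and hence $F$ has order at most $1/2$. Now let $z=i\eta$ with
$\eta\to+\infty$, so that $\kappa=\sqrt\eta\,e^{-i\pi/4}$. Inserting $M\le2$ in
the integral equation and its derivative gives $s\sim e^{\kappa t}/(2\kappa)$ and
$s'\sim e^{\kappa t}/2$, and likewise for $\tilde s$. So $F(i\eta)\to0$ by
\eqref{F}. Since $F(\bar z)=\overline{F(z)}$, the function $F$ is bounded on the
imaginary axis. By the Phragm\'en--Lindel\"of principle it is bounded in both half
planes $\pm\re z>0$. It is therefore constant, and the constant is $0$.

Finally, fix $z=i$. Since $t$ was arbitrary, $s/c=\tilde s/\tilde c$ on
$[0,\ell]$. Differentiating gives $c^{-2}=\tilde c^{-2}$. Both $c$ and $\tilde c$
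are continuous, have no zeros and start at $1$, so $c=\tilde c$. As
$c'(0)=\tilde c'(0)=0$, equation \eqref{ode} gives
$\int_{[0,t)}c\,d\nu=\int_{[0,t)}c\,d\tilde\nu$ for all $t\in(0,\ell]$. Hence
$\nu=\tilde\nu$.
\end{proof}

\section{The main result}\label{Sec5}

\begin{theorem}[Klassert, Lenz and Stollmann]\label{main}
Let $\mu$ be a translation bounded signed measure with the s.f.d.p. If
$-\Delta+\mu$ on $[0,\infty)$ has nonempty absolutely continuous spectrum, then
$\mu$ is eventually periodic.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{branch} provides $\nu\neq\tilde\nu$ and $x_n,y_n\ge n$ with
\eqref{past} and \eqref{future}. By Proposition~\ref{key},
$p_{x_n}-p_{y_n}\to0$ on $\CC^+$. Lemma~\ref{unique} then gives $\nu=\tilde\nu$, a
contradiction.
\end{proof}

\end{document}
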